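\documentclass[11pt,a4paper,english,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\usepackage{hyperref}

\begin{document}

\title{Exact scattering of spin $1/2$ particles by a solenoid with an arbitrary core on the noncommutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the $S$ matrix of a Dirac particle scattered by a solenoid on the noncommutative plane, exactly in the noncommutativity parameter $\theta$, the flux $\alpha$ and the momentum $k$. The interior of the solenoid is an arbitrary finite matrix and need not be axially symmetric. The amplitude differs from the commutative Aharonov-Bohm amplitude by an entire function of the angles, so the forward singularity is not corrected. For noninteger flux and generic cores, the leading correction to the cross section is a fractional power of $\theta k^2$ times a universal, left-right asymmetric function of the scattering angle. For positive flux its coefficient is given by finite determinants. For $0<\alpha<1$ the correction is of order $(\theta k^2)^{1-\alpha}$, and it dominates the term linear in $\theta$ sought in perturbation theory.
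\end{abstract}

\maketitle

Noncommuting coordinates have been proposed as a model of spacetime at very short distances~\cite{DFR}, and they arise in a limit of string theory~\cite{SW} (see~\cite{DN} for a review). On a plane, the simplest possibility is
\begin{equation}
[q_1,q_2]=i\theta\,.
\end{equation}
Fields can then be treated as ordinary functions multiplied with the Moyal product, or as operators built from $q_1$ and $q_2$. Scattering is usually studied in the first language, by expanding in $\theta$. Such an expansion is delicate when the potential is singular.

The Aharonov-Bohm (AB) effect~\cite{AB} is a case in point. Its noncommutative version has been treated perturbatively in quantum mechanics~\cite{Chaichian,Falomir} and in field theory~\cite{Anacleto}. For relativistic spin $1/2$ particles, Ferrari, Gomes and Stechhahn~\cite{FGS} worked to first order in $\theta$ and at small flux $\alpha=e\Phi/2\pi$. They found a correction to the differential cross section proportional to $\theta\alpha^2k\cos^2(\Omega/2)$, where $\Omega$ is the scattering angle. Later studies with a spin-dependent noncommutativity~\cite{Das,Stechhahn} are also perturbative. The closest nonperturbative work is due to Yelnikov~\cite{Yelnikov}. He found the Dirac eigenfunctions for one particular vortex, with a Gaussian field and $\alpha>-1$, and identified their commutative limit, but he did not compute amplitudes or cross sections. Matching in Fock space has also been used for a circular potential well~\cite{Scholtz,Thom}.

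In this work we treat any flux and any finite core, with or without axial symmetry. The main results are the exact $S$ matrix, Eq.~(\ref{exactS}), and the leading correction to the cross section, Eqs.~(\ref{gramresult}) and~(\ref{cross}). They replace the result of~\cite{FGS}, and we explain why the two differ. We set $\hbar=c=1$. A reflection reverses both $\theta$ and $\alpha$, so we take $\theta>0$ and allow both signs of $\alpha$.

Let $a=(q_1+iq_2)/\sqrt{2\theta}$, with number operator $\hat n=a^\dagger a$ and Fock states $|n\rangle$. The level $n$ lies at radius $r\simeq\sqrt{2\theta n}$. The gauge field is encoded in the covariant coordinate~\cite{DN}
\begin{equation}
C=a-ie\sqrt{\theta/2}\,(A_1+iA_2)\,,\qquad [C,C^\dagger]=1+e\theta B\,,
\end{equation}
and $\Phi=2\pi\theta\,{\rm Tr}\,B$. An axially symmetric field has $C=\sum_n\sqrt{c_n}\,|n-1\rangle\langle n|$, with $c_0=0$. Its field strength vanishes on the levels $n\ge N$ if and only if $c_n=n+\alpha$ there. We keep this exterior and leave the interior free:
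\begin{equation}\label{solenoid}
C=M+\sum_{n\ge N}\sqrt{n+\alpha}\;|n-1\rangle\langle n|\,,\qquad \rho\equiv N+\alpha>0\,.
\end{equation}
Here $N\geq1$, and $M$ is any complex matrix acting on $|0\rangle,\dots,|N-1\rangle$. The field $B$ is confined to the levels $n\le N$ and has flux $\alpha$. Every real $\alpha$ is allowed if $N$ is large enough. Yelnikov's vortex is the case $N=1$, $M=0$.

Equation~(\ref{solenoid}) is an exact version of the potential used in~\cite{Falomir,FGS}. Indeed, $C-a=(\sqrt{1+\alpha/(\hat n+1)}-1)\,a$, up to a finite matrix whose Weyl symbol decays as a Gaussian. With $z=(x_1+ix_2)/\sqrt{2\theta}$, the symbol of $e^{-\tau(\hat n+1)}a$ is $z\,{\rm sech}^2(\tau/2)\,e^{-2|z|^2\tanh(\tau/2)}$. Integrating over $\tau$ shows that $(\hat n+1)^{-p}a$ has symbol $z|z|^{-2p}[1+O(|z|^{-4})]$. Hence, at large $r$,
\begin{equation}\label{potential}
eA_\varphi=\frac{\alpha}{r}-\frac{\theta\alpha^2}{2r^3}+\cdots\,,
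\end{equation}
in agreement with those papers, including the term quadratic in the flux.

With the Dirac matrices of~\cite{FGS}, the Hamiltonian is
\begin{equation}
H=\begin{pmatrix}m&\sqrt{2/\theta}\,Q^\dagger\\ \sqrt{2/\theta}\,Q&-m\end{pmatrix},\qquad
Q\psi=\psi a-C\psi\,,\quad Q^\dagger\psi=\psi a^\dagger-C^\dagger\psi\,.
\end{equation}
Write a spinor of energy $E=\sqrt{k^2+m^2}$ as $(\sqrt{E+m}\,u,\sqrt{E-m}\,v)$. The Dirac equation becomes
\begin{equation}
Qu=\sqrt\kappa\,v\,,\qquad Q^\dagger v=\sqrt\kappa\,u\,,\qquad \kappa\equiv\theta k^2/2\,.
\end{equation}
Each component determines the other, and their scattering amplitudes differ only by the phase $e^{i\Omega}$. It is therefore enough to solve $P\psi=\kappa\psi$, where $(\psi,P)$ is either $(v,QQ^\dagger)$ or $(u,Q^\dagger Q)$. For later convenience we take $\psi=v$ if $\alpha>0$ and $\psi=u$ otherwise.

We regard $\psi_{nj}=\langle n|\psi|j\rangle$ as a matrix whose rows are square summable. Its diagonal $j-n=l$ is the channel of angular momentum $l$. Put
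\[
s=n+\alpha\,,\qquad t=j\,,\qquad \mu=t-s=l-\alpha\,.
\]
On the rows $n>N$ the channels decouple, and both choices of $P$ give
\begin{equation}\label{rec}
(s+t+1-\kappa)\,\psi(s,t)=\sqrt{st}\;\psi(s-1,t-1)+\sqrt{(s+1)(t+1)}\;\psi(s+1,t+1)\,.
\end{equation}

This recurrence can be solved by smearing the commutative solutions. For $Z_\mu=J_\mu$ or $H^{(1,2)}_\mu$, and $s,t>-1$, define
\begin{equation}\label{smear}
{\cal Z}(s,t)=\frac{1}{\sqrt{\Gamma(s+1)\Gamma(t+1)}}\int_0^\infty d\tau\,e^{-\tau}\,\tau^{(s+t)/2}\,Z_{t-s}(2\sqrt{\kappa\tau})\,.
\end{equation}
For integer order this is the coherent state integral of~\cite{Thom}. Integrating by parts with $(y^{\mp\mu}Z_\mu)'=\mp y^{\mp\mu}Z_{\mu\pm1}$ gives, for $t>0$ and $s>0$ respectively,
\begin{align}
\sqrt t\,{\cal Z}(s,t-1)-\sqrt{s+1}\,{\cal Z}(s+1,t)&=\sqrt\kappa\,{\cal Z}(s,t)\,,\label{first}\\
\sqrt{t+1}\,{\cal Z}(s,t+1)-\sqrt s\,{\cal Z}(s-1,t)&=\sqrt\kappa\,{\cal Z}(s,t)\,.\nonumber
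\end{align}
Together these imply Eq.~(\ref{rec}). By linearity, any solution of Bessel's equation of order $|\mu|$ may be used in Eq.~(\ref{smear}).

Let ${\cal H}$ and ${\cal J}={\rm Re}\,{\cal H}$ be the functions built from $H^{(1)}_{|\mu|}$ and $J_{|\mu|}$. They are symmetric in $s$ and $t$. For $\mu\ge0$, termwise integration and Kummer's connection formula~\cite{DLMF} give
\begin{align}
{\cal J}&=\frac{\kappa^{\mu/2}\,h(s,t)}{\Gamma(\mu+1)}\;{}_1F_1(t+1;\mu+1;-\kappa)\,,\qquad h(s,t)\equiv\sqrt{\frac{\Gamma(t+1)}{\Gamma(s+1)}}\,,\label{Jform}\\
{\cal H}&=-\frac i\pi\sqrt{\Gamma(s+1)\Gamma(t+1)}\;\kappa^{-\mu/2}\,U(s+1,1-\mu,e^{-i\pi}\kappa)\,,\label{Hform}
\end{align}
where $U$ is Tricomi's function.

As $n\to\infty$ in a fixed channel, the weight in Eq.~(\ref{smear}) tends to a normal distribution for $\sqrt\tau-\sqrt n$, with variance $1/4$. Thus ${\cal Z}$ is asymptotic to $e^{-\kappa/2}Z_\mu(kr)$ with $r=\sqrt{2\theta n}$, so ${\cal H}$ is outgoing and $\bar{\cal H}$ is incoming. By Eq.~(\ref{rec}), their Wronskian is constant along a channel. Evaluating it at large $n$ with Eq.~(\ref{first}), we find
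\begin{equation}\label{wronskian}
\sqrt{(s+1)(t+1)}\;{\rm Im}\left[{\cal H}(s+1,t+1)\,\bar{\cal H}(s,t)\right]=e^{-\kappa}/\pi\,.
\end{equation}
In particular, ${\cal H}$ never vanishes.

On the rows $n\ge N$, a solution has the form $b_l^{\rm in}\bar{\cal H}+b_l^{\rm out}{\cal H}$. Define $\hat S$ by $b^{\rm out}=\hat Sb^{\rm in}$. A free plane wave with direction $\xi$ has matrix elements $e^{\kappa/2}i^{|l|}e^{-il\xi}{\cal J}(n,j)$. The usual comparison of phases at large $r$ therefore gives the $S$ matrix and the amplitude,
\begin{equation}\label{amplitude}
S_{ll'}=(-1)^{l'}e^{-i\pi(|\mu|+|\mu'|)/2}\hat S_{ll'}\,,\qquad
f=\frac1{\sqrt{2\pi ik}}\sum_{l,l'}(S_{ll'}-\delta_{ll'})\,e^{il\varphi-il'\xi}\,,
\end{equation}
with $d\sigma/d\Omega=|f|^2$ and $\Omega=\varphi-\xi$. Setting $\hat S=1$ gives the commutative AB amplitude $f_{\rm AB}$. For $\Omega\neq0$,
\begin{equation}\label{fAB}
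\sqrt{2\pi ik}\,f_{\rm AB}=-\frac{\sin\pi\alpha}{\sin(\Omega/2)}\,e^{i(L+1/2)\Omega}\,,\qquad L=\lfloor\alpha\rfloor\,.
\end{equation}

We now compute $\hat S$. A channel with $l<-N$ starts at $t=0$ without meeting the core. Its solution is ${\cal J}$, because $\sqrt t\,{\cal J}(s-1,t-1)\to0$ as $t\to0$. Hence $\hat S=1$ in these channels, exactly.

Each remaining channel meets row $N$ at $j=N+l\ge0$, and we label it by $j$, so that $\mu=j-\rho$. Let
\begin{equation}
{\cal H}_j={\cal H}(\rho,j)\,,\quad {\cal J}_j={\cal J}(\rho,j)\,,\quad \omega_j=\sqrt{(\rho+1)(j+1)}\,,\quad V_j=\omega_j\,\frac{{\cal H}(\rho+1,j+1)}{{\cal H}_j}\,.
\end{equation}
Equation~(\ref{wronskian}) shows that ${\rm Im}\,V_j>0$.

We need these quantities at large $j$. The integral representation of $U$ gives ${\cal H}=-i\,\Gamma(\mu)\kappa^{-\mu/2}F/(\pi h)$, where
\[
F=\frac{\Gamma(t+1)}{\Gamma(s+1)\Gamma(\mu)}\int d\tau\,e^{\kappa\tau}\,\tau^s(1+\tau)^{-t-1}
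\]
and the contour runs from $0$ to $1$ and then to $1+i\infty$. Without the factor $e^{\kappa\tau}$ this is a beta integral equal to $1$. On the contour $|e^{\kappa\tau}-1|\le\kappa e^\kappa|\tau|$, and on its vertical part $|1+\tau|\ge2$. Thus $F=1+O(\kappa/t)$ at fixed $s$. Uniformly for bounded $\kappa$ and large $j$, we obtain
\begin{equation}\label{largej}
V_j=\rho+1+O(\kappa/j)\,,\qquad |{\cal J}_j|+|{\cal H}_j|^{-1}\le{\rm const}\;\frac{j^{\rho+1}\kappa^{\mu/2}}{\sqrt{j!}}\,.
\end{equation}
The bound on ${\cal J}_j$ follows from $|J_\mu(y)|\le(y/2)^\mu/\Gamma(\mu+1)$.

Let $\psi^c$ consist of the rows $n\le N$, let $P_c$ be the compression of $P$ to these rows, and let $(\Pi\psi^c)_j=\psi_{Nj}$. The matrix $P_c$ is block tridiagonal in $j$, with diagonal blocks $j+O(1)$ and off-diagonal blocks $O(\sqrt j)$. It is therefore self-adjoint with compact resolvent. The wave equation on the rows $n\le N$ is
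\begin{equation}\label{core}
(P_c-\kappa)\psi^c=\Pi^\dagger\left(\omega_j\psi_{N+1,j+1}\right)_{j\ge0}\,.
\end{equation}
By Eq.~(\ref{wronskian}), the exterior solution satisfies
\[
\omega_j\psi_{N+1,j+1}=V_j\psi_{Nj}-\frac{2ie^{-\kappa}}{\pi}\,\frac{b_j^{\rm in}}{{\cal H}_j}\,.
\]
We insert this in Eq.~(\ref{core}), solve for $\psi_{Nj}$, and use $\psi_{Nj}=b_j^{\rm in}\bar{\cal H}_j+b_j^{\rm out}{\cal H}_j$. The result is
\begin{equation}\label{exactS}
\boxed{\;\hat S_{jj'}=-\frac{\bar{\cal H}_j}{{\cal H}_j}\,\delta_{jj'}-\frac{2i\,e^{-\kappa}}{\pi}\,\frac{g_{jj'}}{{\cal H}_j{\cal H}_{j'}}\,,\qquad g=\Pi\left(P_c-\kappa-\Pi^\dagger V\Pi\right)^{-1}\Pi^\dagger\,.\;}
\end{equation}
This has the form familiar from nuclear reaction theory~\cite{MW}.

The operator $g$ is well defined and bounded for every $\kappa>0$. Since $V$ is bounded, the operator in parentheses is Fredholm of index zero. Since ${\rm Im}\,V_j>0$, its kernel and that of its adjoint both consist of the eigenvectors of $P_c$ with eigenvalue $\kappa$ and $\Pi\psi^c=0$. Such vectors, if present, are bound states that decouple from $g$. Finally, the imaginary part of the scalar product of Eq.~(\ref{core}) with $\psi^c$ gives $\|b^{\rm out}\|=\|b^{\rm in}\|$, which expresses unitarity.

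Equation~(\ref{exactS}) has an immediate consequence. With $X=\hat S-1$,
\begin{equation}\label{bound}
|X_{jj'}|\le2\left|\frac{{\cal J}_j}{{\cal H}_j}\right|\delta_{jj'}+\frac{2\|g\|}{\pi|{\cal H}_j{\cal H}_{j'}|}\,.
\end{equation}
By Eq.~(\ref{largej}), this decays faster than any exponential in $j$ and $j'$. Therefore \emph{for every $\theta$, $\alpha$, $k$ and $M$, the difference $f-f_{\rm AB}$ is an entire function of $\varphi$ and $\xi$.} The forward pole is exactly the commutative one, and there are no logarithms of $\Omega$. The argument also applies to spinless particles, for which $P=(Q^\dagger Q+QQ^\dagger)/2$ and only $P_c$ changes. The $\theta$-dependent forward singularities found perturbatively in~\cite{Falomir,FGS} are thus absent for all the solenoids~(\ref{solenoid}).

For an axially symmetric core, $g$ is diagonal and Eq.~(\ref{exactS}) is a closed formula. With $\psi=v$, one has the terminating continued fraction
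\begin{equation}
\frac1{g_{jj}}=j+c_{N+1}-\kappa-V_j-\cfrac{j\,c_N}{j-1+c_N-\kappa-\cfrac{(j-1)\,c_{N-1}}{j-2+c_{N-1}-\kappa-\cdots}}\;.
\end{equation}

Yelnikov's vortex with $\alpha>0$ provides a useful check. There $v$ obeys Eq.~(\ref{rec}) down to $n=0$. For $l\ge1$ it must vanish at $n=-1$, and for $l\le0$ it is proportional to ${\cal J}$. In terms of the angular momentum $\ell=l-1$ of the upper component,
\begin{equation}\label{minimal}
S_\ell=e^{-i\pi\alpha}\quad(\ell<0)\,,\qquad
S_\ell=e^{i\pi\alpha}\,\frac{U(\alpha,\alpha-\ell,e^{i\pi}\kappa)}{U(\alpha,\alpha-\ell,e^{-i\pi}\kappa)}\quad(\ell\ge0)\,.
\end{equation}
To first order in $\alpha$ this gives $S_\ell-S_{\ell-1}=2\pi i\alpha\,e^{-\kappa}\kappa^\ell/\ell!$ for $\ell\geq0$. (Similar Born phase shifts for scalar waves appear in~\cite{Shiraishi}.) Summing the partial waves, we get
\begin{equation}\label{born}
\frac{d\sigma}{d\Omega}=\frac{\pi\alpha^2}{2k\sin^2(\Omega/2)}\,e^{-2\theta k^2\sin^2(\Omega/2)}+O(\alpha^3)\,.
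\end{equation}
This is the Born cross section of the Gaussian field, as it should be. Its term linear in $\theta$ is $-\pi\alpha^2\theta k$, which is isotropic.

The disagreement with~\cite{FGS} in the higher partial waves has a simple origin. With the potential~(\ref{potential}), the part of $D_1+iD_2$ linear in $\theta$ acts on a wave $e^{i\ell\varphi}$ as
\[
\frac{\theta\alpha}{2r^2}\,e^{i\varphi}\left(\partial_r+\frac{\ell-\alpha}{r}\right).
\]
For $\nu=\ell-\alpha>0$ its matrix element is proportional to $\int_0^\infty J_{\nu+1}(kr)J_{\nu-1}(kr)\,dr/r$, which vanishes. The $-\alpha/r$ in the parentheses comes from the term of the potential quadratic in the flux, which was dropped in~\cite{FGS}. Dropping it leaves a contribution proportional to $\theta\alpha^2k^2/[\nu(\nu+1)]$, which is the form found there. In the lowest partial waves the expansion in $\theta$ itself fails, as we show next.

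Consider the limit $\kappa\to0$ with $\alpha$, $N$ and $M$ fixed. We make two assumptions. First, $\beta=\alpha-L$ is not zero. Second, the core is \emph{generic}, meaning that $|N-1\rangle$ is a cyclic vector of $M$. This holds for an open dense set of matrices, and for every axially symmetric core with $c_n>0$ for $n\geq1$.

At $\kappa=0$ the solutions of Eq.~(\ref{rec}) are $h$ and $1/h$. The growing one is $\hat h=h^{{\rm sgn}\,\mu}$, and we write $\hat h_j$ for its value on row $N$. Equations~(\ref{Jform}), (\ref{Hform}) and~(\ref{largej}) give
\begin{equation}\label{deltaV}
V_j=V_j^0+\delta V_j\,,\qquad V_j^0=\min(\rho,j)+1\,,\qquad \delta V_j=O\big(\kappa^{\min(1,|\mu|)}\big)\,,
\end{equation}
uniformly in $j$.

The key fact is that $T_0=P_c-\Pi^\dagger V^0\Pi$ is invertible. As it has compact resolvent, we need only show that its kernel is trivial. For $\alpha>0$,
\[
(\psi,T_0\psi)=\sum_{n\le N}\|(Q^\dagger\psi)_n\|^2+\sum_{j<\rho}(\rho-j)|\psi_{Nj}|^2\,.
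\]
Let $K$ be the restriction of $C$ to the levels $n\le N$. The columns of a null vector are $K^{\dagger j}\phi/\sqrt{j!}$ for some $\phi$, and $\psi_{Nj}=0$ for $j\le N$. Thus $\phi$ is orthogonal to $|N\rangle,K|N\rangle,\dots,K^N|N\rangle$. These vectors form a basis by cyclicity, so $\phi=0$.

For $\alpha<0$,
\[
(\psi,T_0\psi)=\sum_{n<N}\|(Q\psi)_n\|^2+\sum_{j>\rho}(j-\rho)|\psi_{Nj}|^2\,.
\]
Represent each row by the entire function $\psi_n(z)=\sum_j\psi_{nj}z^j/\sqrt{j!}$, so that $Q=z-C$. For a null vector, $\psi_N(z)$ is a polynomial of degree less than $N$, and the first $N$ rows are $\sqrt\rho\,\psi_N(z)(z-M)^{-1}|N-1\rangle$. By cyclicity these are entire only if $\det(z-M)$ divides $\psi_N$. Hence $\psi=0$ again.

It follows that $g$ stays bounded as $\kappa\to0$, and Eq.~(\ref{bound}) gives $X_{jj'}=O(\kappa^{(|\mu|+|\mu'|)/2})$. In particular $\hat S\to1$. The commutative limit is thus the self-adjoint extension~\cite{Gerbert} whose lower component is regular if $\alpha>0$, and whose upper component is regular if $\alpha<0$. This agrees with the commutative thin-tube limit~\cite{Hagen}. For $0<\alpha<1$ it is not the extension used in~\cite{FGS}, where the upper component was taken to be regular.

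To find the corrections, define the Hermitian matrices
\begin{equation}\label{Lambda}
\Delta=\Pi T_0^{-1}\Pi^\dagger-{\rm diag}\,\frac1{|\mu|}\,,\qquad \Lambda_{jj'}=\hat h_j\,\Delta_{jj'}\,\hat h_{j'}\,.
\end{equation}
By Eq.~(\ref{core}) at $\kappa=0$, the matrix $\Lambda$ has the following meaning. Among the solutions of $P\psi=0$ that vanish in the channels $l<-N$, exactly one has growing part $\hat h/|\mu'|$ in channel $j'$ and no other growing part. Its decaying part in channel $j$ is $\Lambda_{jj'}/\hat h$.

Now fix $j'$ and take the scattering solution with $\psi_{Nj}={\cal J}_j\delta_{jj'}+y_j$, where $y_j={\cal H}_jX_{jj'}/2$. By Eq.~(\ref{Jform}), $\omega_j{\cal J}(\rho+1,j+1)/{\cal J}_j=V_j^0+|\mu|+O(\kappa)$ for fixed $j$. Equation~(\ref{core}) then gives, in the $\ell^2$ norm,
\[
\left(1-\frac{\delta V}{|\mu|}\right)y=\Delta\left(|\mu'|{\cal J}_{j'}\delta_{j'}+\delta V\,y\right)+O(\kappa{\cal J}_{j'})\,,
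\]
where $\delta_{j'}$ is the unit vector of channel $j'$. Denote the left side by $|\mu'|{\cal J}_{j'}Y_{jj'}$ and set $\eta=\delta V/(1-\delta V/|\mu|)$. Then, column by column,
\begin{equation}\label{Yeq}
Y=\Delta+\Delta\,\eta\,Y+O(\kappa)\,.
\end{equation}
The Wronskian~(\ref{wronskian}) implies $1/[{\cal H}_j(1-\delta V_j/|\mu|)]=i\pi|\mu|{\cal J}_j[1+O(\kappa)]$. Therefore, for fixed $j$ and $j'$,
\begin{equation}\label{Xlow}
X_{jj'}=\frac{2\pi i\,\kappa^{(|\mu|+|\mu'|)/2}}{\Gamma(|\mu|)\,\Gamma(|\mu'|)}\;\hat h_j\hat h_{j'}\left[Y_{jj'}+O(\kappa)\right].
\end{equation}

The dominant channels have $\mu=1-\beta$ and $\mu=-\beta$, and we label them $+$ and $-$. Let $\beta_*=\min(\beta,1-\beta)$. Then $Y=\Delta+O(\kappa^{\beta_*})$ by Eqs.~(\ref{deltaV}) and~(\ref{Yeq}). All entries of $X$ involving a channel with $\mu>2$ sum to $O(\kappa)$, by Eqs.~(\ref{largej}) and~(\ref{bound}). The other entries outside the $\pm$ block are finite in number and are $O(\kappa^{1/2+\beta_*})$. Equation~(\ref{amplitude}) thus becomes
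\begin{align}\label{flow}
(-1)^Le^{-i(L+\frac12)\Omega}\sqrt{2\pi ik}\,f={}&-\frac{\sin\pi\beta}{\sin(\Omega/2)}+2\pi i\left[\lambda_+e^{i(\pi\beta+\Omega/2)}+\lambda_-e^{-i(\pi\beta+\Omega/2)}\right]\nonumber\\
&+4i\sqrt\kappa\,\sin\pi\beta\;{\rm Im}\left[\Lambda_{+-}e^{i(\varphi+\xi)/2}\right]+O(R)\,,
\end{align}
uniformly in the angles, where $R=\kappa^{2\beta_*}$ and
\begin{equation}\label{lambdas}
\lambda_+=\frac{\Lambda_{++}}{\Gamma(1-\beta)^2}\,\kappa^{1-\beta}\,,\qquad \lambda_-=\frac{\Lambda_{--}}{\Gamma(\beta)^2}\,\kappa^{\beta}\,.
\end{equation}

For $\alpha>0$ the coefficients $\Lambda_{\pm\pm}$ can be found explicitly, using the analogues of the Aharonov-Casher zero modes~\cite{AC}. Let
\[
\chi(z)=\det(z-M)=\sum_j\chi_jz^j\,,\qquad w(z)=\chi(z)(z-M)^{-1}|N-1\rangle\,.
\]
By the divisibility argument used above, the solutions of $Qu=0$ with polynomial rows are spanned by $u^{(p)}$, $p=0,1,\dots$, where
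\begin{equation}
u^{(p)}_n(z)=\frac{z^pw_n(z)}{\sqrt{\Gamma(\rho)}}\quad(n<N)\,,\qquad u^{(p)}_n(z)=\frac{z^{p+n-N}\chi(z)}{\sqrt{\Gamma(n+\alpha+1)}}\quad(n\ge N)\,.
\end{equation}
Outside the core, $u^{(p)}$ is a multiple of $h$ in each channel. Its highest channel has order $p-\alpha$ and coefficient $1$.

Define $\langle u',u\rangle=\sum_{n,j}\bar u'_{nj}u_{nj}$ for such solutions, summing along each exterior channel by the rule
\begin{equation}\label{tail}
\sum_{i\ge0}h(s+i,t+i)^2=\frac{\Gamma(t+1)}{(s-t-1)\,\Gamma(s)}\,.
\end{equation}
This is a convergent telescoping series if $s-t>1$, and we take it as a definition otherwise. For $p<L$ the $u^{(p)}$ are normalizable and $\langle\,,\rangle$ is their true scalar product. The Gram matrix is the finite sum
\begin{equation}\label{gram}
G_{pq}=\langle u^{(p)},u^{(q)}\rangle=\frac1{\Gamma(\rho)}\left[\sum_{n<N}(z^pw_n,z^qw_n)+\sum_j\frac{j!\,\bar\chi_{j-p}\,\chi_{j-q}}{\rho-1-j}\right],
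\end{equation}
where $(z^i,z^j)=j!\,\delta_{ij}$. Let $d_p$ be the determinant of its leading $p\times p$ block, with $d_0=1$ and $d_{-1}=0$. Note that $d_p>0$ for $0\le p\le L$.

Let $v$ be one of the zero energy solutions described below Eq.~(\ref{Lambda}), and write it as $\mathsf v_\mu h+\tilde{\mathsf v}_\mu/h$ in the channel of order $\mu$. Then $u=Q^\dagger v$ solves $Qu=0$. It has polynomial rows, since $Q^\dagger$ annihilates $1/h$ and maps $h$ of order $\mu$ to $\mu h$ of order $\mu-1$. If $u'$ is any combination of the $u^{(p)}$, with exterior coefficients $\mathsf u'_\mu$, then
\begin{equation}\label{green}
\langle u',Q^\dagger v\rangle=\sum_\mu\bar{\mathsf u}'_{\mu-1}\,\tilde{\mathsf v}_\mu\,.
\end{equation}
Indeed, summation by parts on the rows $n\le N$ leaves the boundary term
\[
\sqrt{\rho+1}\sum_j\bar u'_{N+1,j}v_{Nj}=\sum_\mu\bar{\mathsf u}'_{\mu-1}\left[\mathsf v_\mu h(\rho,j)^2+\tilde{\mathsf v}_\mu\right],
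\]
and by Eq.~(\ref{tail}) the rows $n>N$ cancel the first term in the brackets.

If $v$ grows in the channel $+$, then $u$ equals $u^{(L)}$ plus lower modes. Equation~(\ref{green}) says that $u$ is orthogonal to the lower modes and that $\langle u^{(L)},u\rangle=\Lambda_{++}$. If $v$ grows in the channel $-$, then $u$ is a combination of the $u^{(p)}$ with $p<L$, and the coefficient of $u^{(L-1)}$ is $-\beta\Lambda_{--}$. In this case Eq.~(\ref{green}) gives $\langle u^{(p)},u\rangle=\delta_{p,L-1}/\beta$ for $p<L$. Solving these two linear systems, we obtain
\begin{equation}\label{gramresult}
\boxed{\;\Lambda_{++}=\frac{d_{L+1}}{d_L}\,,\qquad \Lambda_{--}=-\frac{d_{L-1}}{\beta^2\,d_L}\qquad(\alpha>0)\,.\;}
\end{equation}

For $0<|\alpha|<1$ the remainder in Eq.~(\ref{flow}) can be improved. Call a channel \emph{inert} if $\mu\alpha<0$. We claim that $\Lambda_{jj'}=0$ when both channels are inert. For $0<\alpha<1$, a solution $v$ growing in an inert channel has $Q^\dagger v=0$, since there is no $u^{(p)}$ with $p<L$. Its coefficients $\mathsf v_\mu$ therefore vanish. For $-1<\alpha<0$, an inert channel has $j'\geq N$. Polynomial division by $\chi$ gives a combination of the $u^{(p)}$ whose row $N$ is $z^{j'}$ plus powers below $N$. This solution grows only in channel $j'$ and has no decaying part in any inert channel. The claim follows in both cases.

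In the channels that are not inert, $|\mu|\ge1-|\alpha|$ and $\eta=O(\kappa^{1-|\alpha|})$. Equation~(\ref{Yeq}) therefore gives $Y=\Delta+O(\kappa^{1-|\alpha|})$ in every inert row, and then in every inert column. For the other entries $Y=\Delta+O(\kappa^{|\alpha|}+\kappa^{1-|\alpha|})$. Inert channels have $|\mu|\ge|\alpha|$, so all the errors in Eq.~(\ref{Xlow}), and all the entries omitted from Eq.~(\ref{flow}), are of order $\kappa$, $\kappa^{3/2-|\alpha|}$ or $\kappa^{2-2|\alpha|}$ at most. Hence we may take
\begin{equation}\label{R}
R=\kappa+\kappa^{2-2|\alpha|}\qquad(0<|\alpha|<1)\,.
\end{equation}
In this range only the coefficient $\lambda_\pm$ proportional to $\kappa^{1-|\alpha|}$ can be nonzero.

We can now square Eq.~(\ref{flow}). The term in $\sqrt\kappa$ is imaginary and does not interfere with the AB term. For every noninteger flux and every generic core,
\begin{equation}\label{cross}
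\boxed{\;\frac{d\sigma}{d\Omega}=\frac{\sin^2\pi\beta}{2\pi k\sin^2(\Omega/2)}+\frac{2\sin\pi\beta}{k}\,(\lambda_+-\lambda_-)\left[\cos\pi\beta+\sin\pi\beta\,\cot\frac\Omega2\right]+O\!\left(\frac{R}{k|\sin(\Omega/2)|}\right).\;}
\end{equation}
The core enters the leading correction only through $\lambda_+-\lambda_-$. Even without axial symmetry, this correction does not depend on the direction of incidence. The $\cot(\Omega/2)$ term describes a left-right asymmetry, which is absent from both the AB cross section and the result of~\cite{FGS}. Integrating the correction over angles as a principal value gives
\begin{equation}
\delta\sigma=\frac{2\pi}{k}\,(\lambda_+-\lambda_-)\sin2\pi\beta+O(R/k)\,.
\end{equation}

In the range $0<\alpha<1$ considered in~\cite{FGS}, we have $\lambda_-=0$ and $\Lambda_{++}=G_{00}$. For Yelnikov's vortex, Eq.~(\ref{gram}) gives $G_{00}=-1/[(1-\alpha)\Gamma(\alpha)]$, so the leading correction is
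\begin{equation}\label{final}
\delta\!\left(\frac{d\sigma}{d\Omega}\right)=-\frac{2\sin^2\pi\alpha}{\pi k\,\Gamma(2-\alpha)}\left(\frac{\theta k^2}{2}\right)^{1-\alpha}\left[\cos\pi\alpha+\sin\pi\alpha\,\cot\frac\Omega2\right].
\end{equation}
The same result follows by expanding Eq.~(\ref{minimal}). At leading order in $\alpha$ it reduces to $-\pi\alpha^2\theta k$, in agreement with Eq.~(\ref{born}).

For each $N$, the quantity $G_{00}$ is a polynomial in the entries of $M$ and $\bar M$, and this example shows that it does not vanish identically. The leading correction is therefore of exact order $\theta^{1-\alpha}$ for almost every core. For $\alpha>1$ and $\beta<1/2$ it is of exact order $\theta^\beta$ for every generic core, because $\Lambda_{--}<0$.

Integer flux is excluded from Eq.~(\ref{cross}), but not from the exact solution. For example, at $\alpha=1$ Eq.~(\ref{minimal}) gives $|S_0+1|^2=4\pi^2/[{\rm Ei}(\kappa)^2+\pi^2]$, while the other partial waves contribute $O(\kappa^2/k)$ to the cross section. The total cross section then vanishes only logarithmically, $\sigma\simeq4\pi^2/(k\ln^2\kappa)$.

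These fractional powers are parametrically larger than $\theta k^2$, but they refer to solenoids of radius about $\sqrt{2\theta N}$ with $N$ fixed. Similar powers occur in the low energy expansion of the commutative Pauli operator with a regular field~\cite{Kovarik}. Physically, noncommutativity gives the solenoid a minimal size. The forward singularity carries no trace of $\theta$, so its strength cannot be used to bound this parameter.

In summary, we have solved the scattering problem for a Dirac particle and a noncommutative solenoid with an arbitrary finite core. The $S$ matrix is in closed form for axially symmetric cores, and in general it is given by Tricomi functions and the inverse of an explicit block tridiagonal matrix. For noninteger flux and generic cores the commutative limit exists, but it is not approached linearly in $\theta$ in general. The leading correction has the universal angular dependence of Eq.~(\ref{cross}), with coefficients given by Eq.~(\ref{Lambda}) for either sign of the flux and by the determinants~(\ref{gramresult}) for positive flux.

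\end{document}
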